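\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}

\title{A short proof of the random Rado lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random Rado lemma of Freschi, Hancock and Treglown locates the threshold at which a random subset of a finite set in an abelian group becomes Ramsey for a system of linear equations. It follows from a general theorem about hypergraphs, whose proof relies on the hypergraph container theorem and on a case analysis involving six families of configurations.

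We give a short, self-contained proof of both results. For the $1$-statement, we construct containers by a single extremal choice, based on the expected number of vertices that must be deleted from a random set to make it independent. The analysis needs only the Cauchy--Schwarz inequality. For the $0$-statement, we replace the six families by one, which is excluded by one first moment calculation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic question of Ramsey theory is which systems of linear equations have a monochromatic solution under every finite colouring of $\mathbb N$. Rado~\cite{rado} answered it in 1933. One can then ask how sparse a random subset of $[n]:=\{1,\dots,n\}$ may be before it loses this property. Following the work of R\"odl and Ruci\'nski~\cite{rr95} on random graphs, the threshold was determined by R\"odl and Ruci\'nski~\cite{rr97} and by Friedgut, R\"odl and Schacht~\cite{frs}. Such a result has two halves: the property is likely above the threshold (the \emph{$1$-statement}) and unlikely below it (the \emph{$0$-statement}).

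Freschi, Hancock and Treglown~\cite{fht} extended this theory to finite subsets of arbitrary abelian groups. Their main result, the \emph{random Rado lemma} (Lemma~\ref{lem:rado} below), gives the threshold whenever the solutions are supersaturated and evenly spread. They applied it to the primes, to integer lattices and to powers of finite groups. They derived it from a general theorem about hypergraphs (see Theorem~\ref{thm:main}).

The goal of this paper is to give a simpler proof of both results at full strength. Our proof uses no outside result beyond the Cauchy--Schwarz inequality.

\subsection{Earlier work on the $1$-statement}
The proof in~\cite{fht} follows Nenadov and Steger~\cite{ns} in taking a union bound over hypergraph containers. Its difficulty therefore lies in the container theorem of Balogh, Morris and Samotij~\cite{bms} and Saxton and Thomason~\cite{st}, which is quoted there. Other routes to theorems of this kind include induction with the deletion method~\cite{frs}, probabilistic containers~\cite{nen1} and dense models~\cite{ablm,cg,nen2}.

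The container theorem has several short proofs. Bernshteyn, Delcourt, Towsner and Tserunyan~\cite{bdtt} found a non-algorithmic one inspired by nonstandard analysis. Nenadov and Pham~\cite{np} analyse a greedy procedure by induction on the uniformity, and then iterate the resulting lemma. The closest work to ours is that of Campos and Samotij~\cite[Theorem~B]{cs}, recently developed further by Campos and Cheng~\cite{cc}. Campos and Samotij select the vertices of a fingerprint according to their occupancy probabilities in a hard-core model. An inequality for decreasing families then shows that a random subset of the container is not too unlikely to be independent, and Janson's inequality converts this into the usual conclusion.

We take from~\cite{cs} the idea of measuring a fingerprint by its effect on a random set. Our new ingredient is to measure this effect by the \emph{expected number of deletions} needed to restore independence. This quantity directly controls the number of edges in the container (Lemma~\ref{lem:cont}). The conditioned measure, the inequality for decreasing families and Janson's inequality all become unnecessary, and there is no induction or iteration. The remaining second moment estimate is of a standard kind (see, e.g.,~\cite{frs,nen1}), and the final union bound is that of~\cite{ns}.

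\subsection{Earlier work on the $0$-statement}
Here~\cite{fht} builds on arguments of R\"odl and Ruci\'nski~\cite{rr97} and of Hancock and Treglown~\cite{ht}. A deterministic lemma finds, in every hypergraph that is not $2$-colourable, a long path, a spoiled path, a cycle with a handle, a faulty path, a bad triple or a bad tight path. A probabilistic lemma then excludes each of the six by finding a suitable order of its edges.

We keep this division into two lemmas. We also borrow from these papers the counting by old and new vertices and the idea of inspecting two edges at the end of a maximal path. Our simplification is to work with ordered sequences of edges from the start. One reordering at the end of a path and one covering claim (Claims~\ref{claim:swap} and~\ref{claim:cover}) then replace the case analysis, and long paths need no separate treatment.

\subsection{Organisation of the paper}
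The random Rado lemma is stated in Section~\ref{sec:rado} and the hypergraph theorem in Section~\ref{sec:hyp}. We prove the theorem in Section~\ref{sec:proof} and deduce the lemma in Section~\ref{sec:deduce}. Section~\ref{sec:conc} contains a closing remark on containers.

Throughout, $V_p$ denotes the random subset of a finite set $V$ that contains each element independently with probability $p$. We write $R+v$ for $R\cup\{v\}$. For a tuple $x$ and a set $W$ of its indices, we write $x_W:=(x_i)_{i\in W}$.

\section{The random Rado lemma}\label{sec:rado}

Let $A$ be an integer matrix with $k$ columns. A subset $S$ of an abelian group is \emph{$(A,r)$-Rado} if under every $r$-colouring of $S$ there is a monochromatic $x\in S^k$ with pairwise distinct entries and $Ax=0$. Let $(S_n)_{n\in\mathbb N}$ be a sequence of finite subsets of abelian groups.

\begin{define}[Projected solutions and the threshold]
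For $\emptyset\ne W\subseteq Y\subseteq[k]$ and $w\in S_n^W$, let
$$\Sol_n(Y):=\{x_Y: x\in S_n^k,\ Ax=0\}\quad\text{and}\quad \Sol_n(w,W,Y):=\{y\in\Sol_n(Y):y_W=w\}.$$
For $|W|\ge2$ let $p_{n,W}:=(|S_n|/|\Sol_n(W)|)^{1/(|W|-1)}$, and let $\hat p_n$ be the largest of these numbers.
\end{define}

\begin{lemma}[The random Rado lemma {\cite[Section~6]{fht}}]\label{lem:rado}
Let $r\ge2$ and $k\ge3$. Suppose there are constants $\eps,B,D>0$ for which the following hold, where (A2)--(A4) are required only for large $n$.
\begin{itemize}
\item[(A1)] $\hat p_n\to0$ and $\hat p_n|S_n|\to\infty$.
\item[(A2)] Under every $r$-colouring of $S_n$, at least $\eps|\Sol_n([k])|$ solutions are monochromatic.
\item[(A3)] $|\Sol_n(w,W,Y)|\le B|\Sol_n(Y)|/|\Sol_n(W)|$ for all $\emptyset\ne W\subseteq Y\subseteq[k]$ and all $w$.
\item[(A4)] $|\Sol_n(w,W,Y)|\le D|\Sol_n(Y)|/|S_n|$ for all $W\subsetneq Y\subseteq[k]$ with $|W|=1$ and all $w$.
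\item[(A5)] There are sets $X_n\subseteq[k]$ with $|X_n|\ge3$ and $p_{n,X_n}=\Omega(\hat p_n)$ such that
$$\frac{|S_n|^2}{|\Sol_n(W)|}\left(\frac{p_{n,W'}}{p_{n,X_n}}\right)^{|W'|-1}\to0$$
uniformly over $W,W'\subsetneq X_n$ with $|W|=2$ and $|W'|\ge2$.
\end{itemize}
Then there are $c,C>0$ such that
$$\lim_{n\to\infty}\PP[(S_n)_q\text{ is $(A,r)$-Rado}]=
\begin{cases}0&\text{if }q\le c\hat p_n;\\ 1&\text{if }q\ge C\hat p_n.\end{cases}$$
\end{lemma}

The statement in~\cite{fht} has a sixth hypothesis, that $|S_n|/|\Sol_n(W)|\to0$ whenever $|W|=2$. This ratio is $p_{n,W}$, so the hypothesis follows from (A1) and we omit it.

\section{The $1$-statement and $0$-statement for hypergraphs}\label{sec:hyp}

\subsection{Definitions}
Our unordered hypergraphs may have repeated edges, which are always counted with multiplicity. For such a hypergraph $\cG$, we write $e(\cG)$ for the number of edges, $\cG[U]$ for the subhypergraph induced by $U$, and $\Delta_j(\cG)$ for the largest number of edges containing a common set of $j$ vertices. A set is \emph{independent} if it contains no edge. We say $\cG$ is \emph{$r$-colourable} if its vertex set is a union of $r$ independent sets.

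\begin{define}[Ordered hypergraphs]
A \emph{$k$-uniform ordered hypergraph} $\cH$ consists of a finite set $V$ and a subset of $V^k$, whose $e(\cH)$ elements are called edges. An edge is \emph{degenerate} if two of its entries are equal. A set $U\subseteq V$ is \emph{$r$-Ramsey} if under every $r$-colouring of $U$ some non-degenerate edge in $U^k$ is monochromatic.
\end{define}

For $\emptyset\ne W\subseteq Y\subseteq[k]$, the \emph{restriction} $\cH_Y$ has as its edges the tuples $x_Y$, where $x$ is an edge of $\cH$. Each such tuple is taken only once. Let $\Delta_W(\cH_Y)$ be the largest number of edges $y$ of $\cH_Y$ with a common value of $y_W$. Let $\cH_Y^*$ be the unordered $|Y|$-uniform hypergraph with one edge $\{y_i:i\in Y\}$ for each non-degenerate edge $y$ of $\cH_Y$. There are at most $k!$ ways to assign positions to $j$ given vertices, so
\begin{equation}\label{eq:unordered}
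\Delta_j(\cH_Y^*)\le k!\max_{W\subseteq Y,\ |W|=j}\Delta_W(\cH_Y).
\end{equation}

\subsection{The statement}
Consider a sequence of $k$-uniform ordered hypergraphs $\cH=\cH(n)$ with vertex sets $V=V(n)$. From now on we suppress $n$, and all limits are taken as $n\to\infty$. Let $N:=|V|$. For $W\subseteq[k]$ with $|W|\ge2$, define $p_W>0$ by
\begin{equation}\label{eq:pW}
e(\cH_W)\,p_W^{|W|-1}=N,
\end{equation}
and let $\hat p$ be the largest of the $p_W$.

\begin{thm}\label{thm:main}
Let $r,k\ge2$ and $b,\eps>0$. Consider the following conditions, where (P2)--(P4) are required only for large $n$.
\begin{itemize}
\item[(P1)] $\hat p\to0$ and $\hat pN\to\infty$.
\item[(P2)] Under every $r$-colouring of $V$, at least $\eps e(\cH)$ edges are monochromatic.
\item[(P3)] $\Delta_W(\cH_Y)\le b\,e(\cH_Y)/e(\cH_W)$ for all $\emptyset\ne W\subseteq Y\subseteq[k]$.
\item[(P4)] $\Delta_W(\cH_Y)\le b\,e(\cH_Y)/N$ for all $W\subsetneq Y\subseteq[k]$ with $|W|=1$.
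\item[(P5)] There is $X=X(n)\subseteq[k]$ with $|X|\ge3$ and $p_X=\Omega(\hat p)$ such that
$$\Delta_W(\cH_X)\,\Delta_{W'}(\cH_X)\,e(\cH_X)\,\hat p^{\,3|X|-2-|W'|}\to0$$
uniformly over $W,W'\subsetneq X$ with $|W|=2$ and $|W'|\ge2$.
\end{itemize}
Under (P1)--(P4), there is $C>0$ such that $\PP[V_q\text{ is $r$-Ramsey}]\to1$ whenever $q\ge C\hat p$.

\noindent Under (P1), (P4) and (P5), there is $c>0$ such that $\PP[V_q\text{ is $r$-Ramsey}]\to0$ whenever $q\le c\hat p$.
\end{thm}

This contains the theorem of~\cite[Section~7]{fht}, where degenerate edges are forbidden and the $0$-statement also assumes (P3). Allowing degenerate edges makes Lemma~\ref{lem:rado} a special case.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof of the $1$-statement}
We reduce the $1$-statement to the following result about unordered hypergraphs.

\begin{thm}\label{thm:one}
For all $r,k\ge2$ and $b,\eps>0$ there is $C\ge1$ with the following property. Let $0<p\le1/2$, and let $\cG$ be a $k$-uniform hypergraph on a set $V$ of $N$ vertices, with $e(\cG)>0$ and
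\begin{equation}\label{eq:deg}
\Delta_j(\cG)\le b\,p^{j-1}e(\cG)/N\quad\text{for all }j\in[k].
\end{equation}
Suppose that every $r$-colouring of $V$ has at least $\eps e(\cG)$ monochromatic edges. If $Cp\le q\le1$, then $\cG[V_q]$ is $r$-colourable with probability at most $\exp(-pN)$.
\end{thm}

\subsubsection{Deducing the $1$-statement from Theorem~\ref{thm:one}}
For every non-empty $W\subseteq[k]$ we have
$$\Delta_W(\cH)\le b\,\hat p^{\,|W|-1}e(\cH)/N,$$
by (P4) if $|W|=1$, and by (P3) and~\eqref{eq:pW} otherwise. A degenerate edge $x$ has $x_W=(v,v)$ for some pair $W$ and some $v\in V$. Hence at most $\binom k2b\,\hat p\,e(\cH)=o(e(\cH))$ edges are degenerate. By~\eqref{eq:unordered} and (P2), for large $n$ we can apply Theorem~\ref{thm:one} to $\cH_{[k]}^*$, with $\hat p$, $2b\cdot k!$ and $\eps/2$ in place of $p$, $b$ and $\eps$. So for $q\ge C\hat p$, the set $V_q$ fails to be $r$-Ramsey with probability at most $\exp(-\hat pN)=o(1)$.\qed

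\subsubsection{Constructing the containers}
The next lemma is a form of the container theorem. The set $F$ is called a \emph{fingerprint} and $Z(F)$ is its \emph{container}.

\begin{lemma}\label{lem:cont}
Let $0<p\le1/2$ and $\delta>0$. Let $\cG$ be a $k$-uniform hypergraph on a set $V$ of $N$ vertices that satisfies~\eqref{eq:deg}. One can assign a set $Z(F)\subseteq V$ to each independent set $F$ so that
\begin{itemize}
\item[(i)] every independent set $I$ has a subset $F$ with $|F|\le pN/\delta$ and $I\subseteq Z(F)$;
\item[(ii)] $e(\cG[Z(F)])\le b\sqrt{2^k\delta}\;e(\cG)$ for every independent set $F$.
\end{itemize}
\end{lemma}

\begin{proof}
For each independent set $F$ and each $R\subseteq V$, fix a smallest set $T=T(F,R)\subseteq R$ such that $F\cup(R\setminus T)$ is independent. Such a set exists, since $T=R$ is a candidate. Let $\tau(F,R):=|T(F,R)|$. Now take $R:=V_p$ and define
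$$\Phi(F):=\EE[\tau(F,R)]\qquad\text{and}\qquad Z(F):=\{v\in V:\PP[v\in T(F,R)]\le2\delta p\}.$$
Thus the container consists of the vertices that are rarely deleted. Note that $0\le\Phi(F)\le pN$.

\smallskip
(i) Choose $F\subseteq I$ to maximise $\Phi(F)-\delta|F|$. Comparing $F$ with the empty set gives $\delta|F|\le\Phi(F)\le pN$.

Let $v\in I$. For every $T\subseteq R$ we have $F\cup((R+v)\setminus T)\subseteq(F+v)\cup(R\setminus T)$, and so
$$\tau(F+v,R)\ge\tau(F,R+v).$$
Also, $T(F,R+v)\cap R$ is a candidate for $T(F,R)$. Hence $\tau(F,R+v)\ge\tau(F,R)$, and the difference is at least $1$ if $v\notin R$ and $v\in T(F,R+v)$. Comparing $F$ with $F+v$ now gives
$$\delta\ge\Phi(F+v)-\Phi(F)\ge\PP[v\notin R\text{ and }v\in T(F,R+v)]=\frac{1-p}{p}\,\PP[v\in T(F,R)].$$
The equality holds because $R\mapsto R+v$ is a bijection between the two events that multiplies the probability of each outcome by $p/(1-p)$. As $p\le1/2$, we conclude that $v\in Z(F)$.

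\smallskip
(ii) Write $Z:=Z(F)$, $T:=T(F,R)$ and $d:=b\,e(\cG)/N$. Let $D_v$ count the edges $e$ with $v\in e\subseteq R$. Grouping pairs of edges by their intersection $L$ and using~\eqref{eq:deg}, we get
$$\EE[D_v^2]=\sum_{e,f\ni v}p^{|e\cup f|}\le\sum_{e\ni v}\ \sum_{L:\,v\in L\subseteq e}\Delta_{|L|}(\cG)\,p^{2k-|L|}\le2^{k-1}d^2p^{2k-1}.$$
Since $R\setminus T$ is independent, every edge inside $Z\cap R$ has a vertex in $Z\cap T$. So by the Cauchy--Schwarz inequality,
$$p^k\,e(\cG[Z])\le\sum_{v\in Z}\EE[\mathbf 1_{v\in T}\,D_v]\le\sum_{v\in Z}\sqrt{\PP[v\in T]\;\EE[D_v^2]}\le N\sqrt{2^k\delta}\;d\,p^k.$$
Dividing by $p^k$ gives (ii).
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:one}}
Apply Lemma~\ref{lem:cont} with $\delta$ defined by $b\sqrt{2^k\delta}=\eps/(2r)$. Call $(F_1,\dots,F_r)$ \emph{admissible} if the $F_i$ are pairwise disjoint independent sets, each of size at most $pN/\delta$. For such a tuple, let
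$$s:=|F_1|+\dots+|F_r|\qquad\text{and}\qquad U:=V\setminus(Z(F_1)\cup\dots\cup Z(F_r)).$$
Give each $v\notin U$ a colour $i$ with $v\in Z(F_i)$, and colour $U$ arbitrarily. Every monochromatic edge meets $U$ or lies inside some $Z(F_i)$. Thus $\eps e(\cG)\le|U|\,b\,e(\cG)/N+\eps e(\cG)/2$, that is, $|U|\ge\eps N/(2b)$.

Suppose that $V_q$ can be partitioned into $r$ independent sets. Applying (i) to each of them gives an admissible tuple with $F_1\cup\dots\cup F_r\subseteq V_q\subseteq V\setminus U$. For a fixed tuple, this event has probability at most $q^s(1-q)^{|U|}\le q^s\exp(-\eps qN/(2b))$. Put $\lambda:=q/p\ge1$. Summing over admissible tuples, we have
$$\sum q^s\le\lambda^{rpN/\delta}\sum p^s\le\lambda^{rpN/\delta}(1+rp)^N,$$
because each vertex lies in at most one of the $F_i$. So $\cG[V_q]$ is $r$-colourable with probability at most
$$\exp\left(pN\left(\frac r\delta\log\lambda+r-\frac{\eps\lambda}{2b}\right)\right).$$
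This is at most $\exp(-pN)$ for all $\lambda\ge C$, provided $C$ is large in terms of $r$, $k$, $b$ and $\eps$.\qed

\subsection{Proof of the $0$-statement}
In a sequence of edges $e_1,\dots,e_t$, a vertex of $e_i$ is \emph{old} if it lies in an earlier edge, and \emph{new} otherwise. The sequence is a \emph{chain} if every edge after the first has both an old and a new vertex. We write $V(Q)$ for the union of the edges of a chain $Q$. For $i\ge2$, the edge $e_i$ of a chain is
\begin{itemize}
\item a \emph{step} if it has exactly one old vertex and this vertex lies in $e_{i-1}$, and a \emph{jump} otherwise;
\item \emph{bad} if it has at least two old vertices, and \emph{$2$-bad} if it has exactly two.
\end{itemize}
In particular, every bad edge is a jump.

\begin{define}[Obstructions]
An \emph{obstruction} is a chain with at most five jumps and exactly two bad edges, at least one of which is $2$-bad.
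\end{define}

\begin{lemma}[Deterministic lemma]\label{lem:det}
For $k\ge3$, every $k$-uniform hypergraph without an obstruction is $2$-colourable.
\end{lemma}

\begin{lemma}[Probabilistic lemma]\label{lem:prob}
Let $k\ge3$, let $\cG$ be a $k$-uniform hypergraph on $V$ and let $q\in[0,1]$. Put $d_0:=e(\cG)q^k$ and $d_j:=\Delta_j(\cG)q^{k-j}$ for $1\le j<k$. If $d_1\le1/(2k)$, then
$$\PP[\cG[V_q]\text{ contains an obstruction}]\le K\,d_0\,d_2\max_{2\le j<k}d_j,$$
where $K$ depends only on $k$.
\end{lemma}

\subsubsection{Deducing the $0$-statement from the two lemmas}
We may assume that $b\ge1$. Take $X$ from (P5), and fix $0<\eta\le1$ such that $p_X\ge\eta\hat p$ for large $n$. Let $c:=\eta/(2kb\cdot k!)$ and $q\le c\hat p$. Put $m:=|X|$ and consider the $m$-uniform hypergraph $\cG:=\cH_X^*$. By~\eqref{eq:unordered}, (P4) and~\eqref{eq:pW},
$$d_1\le k!\,b\,(q/p_X)^{m-1}\le k!\,b\,c/\eta\le1/(2m).$$
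Since $q\le\hat p$, \eqref{eq:unordered} and (P5) give $d_0d_2\max_{2\le j<m}d_j\to0$. As $3\le m\le k$, the two lemmas show that $\cG[V_q]$ is $2$-colourable with probability $1-o(1)$. The entries of every non-degenerate edge of $\cH$ contain an edge of $\cG$, so in this event $V_q$ is not $r$-Ramsey.\qed

\subsubsection{Proof of Lemma~\ref{lem:det}}
Let $H$ be a counterexample with as few edges as possible and no isolated vertices. Then $H$ is connected. We use the following standard property (see~\cite[Proposition~7.4]{rr97}):
\begin{equation}\label{eq:crit}
\text{for every edge $e$ and every $x\in e$, some edge $f_x$ satisfies $e\cap f_x=\{x\}$.}
\end{equation}
To see this, take a red--blue colouring in which $e$ is the only monochromatic edge; say $e$ is red. Recolouring $x$ blue must create a blue edge, and this edge meets $e$ exactly in $x$.

\begin{claim}\label{claim:swap}
Let $Q$ be a chain, and suppose some edge meets $V(Q)$ in exactly one vertex. Append this edge to $Q$, and then append steps for as long as possible. Let $e$ be the last edge appended and let $P$ be the chain preceding it. Then for each $x\in e\setminus V(P)$, the sequence $P,f_x,e$ is a chain in which $e$ is $2$-bad.
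\end{claim}

\begin{proof}[Proof of the claim]
The edge $f_x$ meets $V(P)$, as otherwise it could be appended to $P,e$ as a step. So in $P,f_x,e$, the edge $f_x$ has an old vertex and the new vertex $x$. The old vertices of $e$ are $x$ and the single vertex of $e\cap V(P)$. Its other $k-2\ge1$ vertices are new.
\end{proof}

\begin{claim}\label{claim:cover}
Let $Q$ be a chain with at most two jumps and exactly one bad edge. If this edge is $2$-bad, then $V(Q)=V(H)$.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise, since $H$ is connected, some edge $g$ has vertices both inside and outside $V(Q)$. If it has at least two inside, then $Q,g$ is an obstruction. If it has exactly one, then Claim~\ref{claim:swap} extends $Q$ to a chain $P,f_x,e$. Only $g$, $f_x$ and $e$ can be additional jumps, and $P$ has the same single bad edge as $Q$. So $P,f_x$ is an obstruction if $f_x$ is bad, and $P,f_x,e$ is an obstruction if it is not.
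\end{proof}

By~\eqref{eq:crit}, we can apply Claim~\ref{claim:swap} to a chain consisting of one edge. The resulting chain $P$ has no jumps. Let $u$ be the vertex of $e\cap V(P)$, and let $x$ and $y$ be two other vertices of $e$.

As $P,f_x,e$ is not an obstruction, $f_x$ has exactly one vertex in $V(P)$. By Claim~\ref{claim:cover}, this chain covers $V(H)$. Hence exactly $k-2$ vertices of $H$ lie outside $V(P)\cup e$, and they all belong to $f_x$. By symmetry they also belong to $f_y$, so $|f_x\cap f_y|\ge k-2\ge1$.

It follows that $f_x,f_y,e$ is a chain: $y$ is new in $f_y$, and the old vertices of $e$ are exactly $x$ and $y$. This chain is not an obstruction, so $|f_x\cap f_y|=1$ and $k=3$. By Claim~\ref{claim:cover}, it covers $V(H)$. Thus $H$ has exactly six vertices, and we may write
$$e=\{u,x,y\},\qquad f_x=\{x,x',z\},\qquad f_y=\{y,y',z\}.$$
No two edges of $H$ share exactly two vertices, since they would form a chain on four vertices, contrary to Claim~\ref{claim:cover}. Comparing with $e$ and $f_y$, we see that neither $\{x,y,x'\}$ nor $\{u,y',z\}$ is an edge. These two sets partition $V(H)$, so $H$ is $2$-colourable, a contradiction.\qed

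\subsubsection{Proof of Lemma~\ref{lem:prob}}
It suffices to bound the sum of $q^{|V(Q)|}$ over all obstructions $Q$ in $\cG$. Fix the length $t\ge3$ of $Q$. There are at most $(kt)^5$ ways to specify the positions of the jumps and the number of old vertices in each. Having done so, choose the edges in order, with a factor $q$ for each new vertex.
\begin{itemize}
\item The first edge contributes $d_0$.
\item A step can be chosen in at most $k\Delta_1(\cG)$ ways, so it contributes at most $kd_1$.
\item A jump with $j$ old vertices can be chosen in at most $(kt)^j\Delta_j(\cG)$ ways, so it contributes at most $(kt)^kd_j$.
\end{itemize}
There are at most five jumps. Apart from the first edge and the two bad edges, each of the $t-3$ edges has one old vertex, and $d_1\le kd_1\le1/2$. The sum is therefore at most
$$\Bigl(\sum_{t\ge3}(kt)^{5k+5}\,2^{3-t}\Bigr)\,d_0\,d_2\max_{2\le j<k}d_j.$$
The series converges, and we take $K$ to be its value.\qed

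\section{Proof of the random Rado lemma}\label{sec:deduce}

\begin{proof}[Proof of Lemma~\ref{lem:rado}]
Let $\cH$ be the ordered hypergraph with vertex set $S_n$ and edge set $\Sol_n([k])$. Then $\cH_W$ has edge set $\Sol_n(W)$, so $p_W=p_{n,W}$ and $\hat p=\hat p_n$. A subset of $S_n$ is $r$-Ramsey exactly when it is $(A,r)$-Rado. Conditions (A1)--(A4) give (P1)--(P4) with $b:=\max\{B,D\}$.

To check (P5), take $X:=X_n$, and let $W,W'\subsetneq X$ with $|W|=2$ and $|W'|\ge2$. By (P3) and $\hat p=O(p_X)$, the expression in (P5) is at most a constant times
$$\frac{e(\cH_X)^3\,p_X^{3|X|-2-|W'|}}{e(\cH_W)\,e(\cH_{W'})}
\stackrel{\eqref{eq:pW}}{=}\frac{N^3\,p_X^{1-|W'|}}{e(\cH_W)\,e(\cH_{W'})}
\stackrel{\eqref{eq:pW}}{=}\frac{N^2}{e(\cH_W)}\left(\frac{p_{W'}}{p_X}\right)^{|W'|-1}.$$
This tends to $0$ by (A5), and the lemma follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

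Part (i) of Lemma~\ref{lem:cont} uses no assumption on the hypergraph, and part (ii) adapts to the weighted setting of~\cite{np}. Suppose that the edges have between $1$ and $k$ vertices. Let $\nu$ be a probability measure on them that gives mass at most $bp^{|L|-1}/N$ to the edges containing any non-empty set $L$. If each edge $e$ is counted in $D_v$ with weight $\nu(e)p^{-|e|}$, the same calculation gives $\EE[D_v^2]\le2^{k-1}b^2/(pN^2)$. Hence the edges inside each container have mass at most $b\sqrt{2^k\delta}$.

We have not tried to optimise the dependence on $k$, which is fixed in all the results above. When $k$ grows, the container lemmas of~\cite{cc,cs} give much better bounds.

\end{document}
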